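\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Cannon--Thurston maps, cyclic HNN extensions, \\ and hyperbolic hydra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Baker and Riley proved that the enormously distorted free subgroups of the hyperbolic hydra groups have Cannon--Thurston maps. We give a short proof. The first of these subgroups is normal, so a theorem of Mitra covers it. Each later group and subgroup are obtained from their predecessors by adjoining the stable letter of an HNN extension over $\Z$. An elementary separation argument shows that this step preserves the existence of the map.

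\medskip \noindent \textbf{2020 Mathematics Subject Classification: 20F67, 20E06}
\end{abstract}

\section{Introduction}

Quasi-isometric embeddings of hyperbolic spaces extend to their boundaries. Cannon and Thurston \cite{CT} discovered that badly distorted embeddings can extend too. If a closed hyperbolic $3$-manifold fibers over the circle, then the inclusion of a fiber lifts to a map $\mathbb{H}^2 \to \mathbb{H}^3$ whose boundary values form a sphere-filling curve. Accordingly, a hyperbolic subgroup $H$ of a hyperbolic group $G$ is said to \emph{have a Cannon--Thurston map} if the inclusion extends to a continuous map $H \cup \partial H \to G \cup \partial G$.

Mitra showed that such maps exist for normal subgroups \cite{Mitra}, and for vertex groups of graphs of hyperbolic groups with quasi-isometrically embedded edge groups \cite{MitraTrees}. Baker and Riley found a hyperbolic subgroup that has no such map \cite{BRno}.

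One might expect large distortion to be an obstruction. The \emph{hyperbolic hydra} of Brady, Dison and Riley \cite{BDR} are a natural test. They are hyperbolic groups $\Gamma_k$ containing finite-rank free subgroups $\Lambda_k$ whose distortion is at least the $k$-th Ackermann function. The definition, recalled in Section~\ref{hydra}, involves some auxiliary choices. We will reprove the main theorem of \cite{BR}, for all choices that make $\Gamma_k$ hyperbolic.

\begin{thm}[Baker--Riley] \label{main}
For every $k \geq 1$, if $\Gamma_k$ is hyperbolic, then its free subgroup $\Lambda_k$ has a Cannon--Thurston map $\partial \Lambda_k \to \partial \Gamma_k$.
\end{thm}

The proof in \cite{BR} rewrites elements of $\Lambda_k$ in the free-by-cyclic normal form of $\Gamma_k$. It controls the resulting cancellation, with separate arguments for the two lowest generators. It then runs a downward induction against a recursively defined list of length thresholds. We replace all of this by the following statement, which we prove in Section~\ref{HNN}.

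\begin{thm} \label{step}
Suppose a hyperbolic group $G$ is an HNN extension
\[ G \ = \ \langle \, A, x \mid x^{-1} c_+ x = c_- \, \rangle, \]
where $A$ is finitely generated and $c_+, c_- \in A$ have infinite order. Let $K \leq A$ be a finite-rank free subgroup with $K \cap \langle c_+ \rangle = K \cap \langle c_- \rangle = 1$, and let $H = \langle K, x \rangle$. Then $A$ is hyperbolic, $H = K * \langle x \rangle$, and $H \cap A = K$. If $K \leq A$ has a Cannon--Thurston map, then so does $H \leq G$.
\end{thm}

The idea is that each letter $x^{\pm 1}$ in a reduced word of $H$ crosses a coset of $\langle c_+ \rangle$ or $\langle c_- \rangle$ that separates the Cayley graph of $G$, and the word never crosses back. These cosets are uniformly quasiconvex, and only finitely many of those that meet $H$ come near the identity. So whatever follows a late $x^{\pm 1}$ is confined to a visually small set.

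Theorem~\ref{step} takes us from $\Lambda_{k-1} \leq \Gamma_{k-1}$ to $\Lambda_k \leq \Gamma_k$. The induction starts because $\Lambda_1$ is normal in $\Gamma_1$. Beyond textbook material, the only result we quote is Mitra's theorem on normal subgroups, which \cite{BR} also uses. We need it only for $\Lambda_1 \leq \Gamma_1$, where the distortion is at most exponential.

Several ingredients are due to others. The cyclic splitting of $\Gamma_k$ is noted in \cite{BR}, where it is used to find local cut points in $\partial \Gamma_k$. The proof there also uses the chain of subgroups $\Lambda_1 \leq \cdots \leq \Lambda_k$ and the fact that distinct elements of $\Lambda_k$ lie in distinct cosets of the edge group. The algebraic facts we reprove in Section~\ref{hydra}, including the normality of $\Lambda_1$, come from \cite[Proposition~4.8]{BDR} and its proof, and go back to the hydra game of Dison and Riley \cite{DR}. Separating a hyperbolic group along quasiconvex edge groups is a standard technique; see Bowditch \cite{BowCut, BowAcc}.

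The closest relatives of Theorem~\ref{step} that we know are the following. Halder and Sardar \cite[Theorem~A]{HS} prove a combination theorem for Cannon--Thurston maps in graphs of groups. In our setting, its projection hypothesis would require the limit set of $K$ to miss those of $\langle c_{\pm} \rangle$. That fails for hyperbolic hydra, because the limit set of $\Lambda_1$ is all of $\partial \Gamma_1$. Halder, Mj and Sardar \cite{HMS} give conditions under which geodesic rays in a subgroup of an amalgam converge in the ambient boundary. They also construct subgroups $K * \langle x \rangle$ of HNN extensions that have no Cannon--Thurston map. Their edge groups are distorted in $G$, which cyclic subgroups never are. Theorem~\ref{step} is elementary and may be familiar to experts. Our point is that it reduces Theorem~\ref{main} to the normal case.

\emph{How this article is organized.} Section~\ref{background} fixes notation and lists standard facts. Section~\ref{HNN} gives a criterion for a Cannon--Thurston map to exist and proves Theorem~\ref{step}. Section~\ref{hydra} defines the hyperbolic hydra and proves Theorem~\ref{main}.

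\section{Hyperbolic groups, boundaries, and quasiconvexity} \label{background}

The facts in this section can be found in \cite[Chapters III.H and III.$\Gamma$]{BH}.

Let $G$ be a hyperbolic group with identity $e$, and let $d$ be the metric on its Cayley graph for a finite generating set. The \emph{Gromov product} of $g, h \in G$ is
\[ (g \cdot h) \ = \ \tfrac{1}{2} \bigl( d(e,g) + d(e,h) - d(g,h) \bigr). \]
There is a $\delta \geq 0$ such that, for all $f,g,h \in G$ and every geodesic $[g,h]$,
\begin{align}
(f \cdot h) \ & \geq \ \min \{ (f \cdot g), (g \cdot h) \} - \delta, \label{four point} \\
(g \cdot h) \ & \geq \ d(e, [g,h]) - \delta. \label{geodesic}
\end{align}
For sequences in $G$, write $g_n \sim h_n$ when $(g_n \cdot h_n) \to \infty$. This relation is symmetric, and it is transitive by \eqref{four point}. It is preserved by left multiplication by a fixed $p \in G$, which changes Gromov products by at most $d(e,p)$. The symbol $\sim$ will always refer to the ambient group $G$, even for sequences in a subgroup.

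The space $\ol{G} = G \cup \partial G$ is compact and metrizable, and does not depend on the generating set. The points of $G$ are isolated and form a dense subset. If $g_n \to \xi \in \partial G$, then $h_n \to \xi$ if and only if $g_n \sim h_n$.

In a free group with a given finite basis, we identify elements with reduced words and boundary points with infinite reduced words. Then $h_n \to \xi$ means that each finite prefix of $\xi$ is a prefix of $h_n$ for all large $n$.

A subset $Q \subseteq G$ is \emph{$\kappa$-quasiconvex} if all geodesics with endpoints in $Q$ stay within $\kappa$ of $Q$. Its left translates are then $\kappa$-quasiconvex too. Cyclic subgroups of $G$ are quasiconvex. A quasiconvex subgroup is hyperbolic and quasi-isometrically embedded, and so has a Cannon--Thurston map.

\section{Cannon--Thurston maps and HNN extensions} \label{HNN}

We begin with a sequential form of Mitra's criterion \cite[Lemma~2.1]{Mitra}.

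\begin{lemma} \label{criterion}
A hyperbolic subgroup $H$ of a hyperbolic group $G$ has a Cannon--Thurston map if and only if $h_n \sim h'_n$ for all sequences $(h_n)$, $(h'_n)$ in $H$ that converge in $\ol{H}$ to a common point of $\partial H$.
\end{lemma}

\begin{proof}
Such sequences leave every finite set, so they can accumulate in $\ol{G}$ only on $\partial G$. If the map exists, they have a common limit in $\partial G$, and so $h_n \sim h'_n$.

Conversely, assume the condition and let $\xi \in \partial H$. By compactness, some sequence in $H$ that converges to $\xi$ also converges in $\ol{G}$, to a point $f(\xi) \in \partial G$. By the condition, every sequence in $H$ that converges to $\xi$ converges to $f(\xi)$. Let $f$ be the inclusion on $H$. To check continuity, suppose $\xi_n \to \xi \in \partial H$ in $\ol{H}$. Fix metrics on $\ol{H}$ and $\ol{G}$, and choose $h_n \in H$ within $1/n$ of $\xi_n$ in $\ol{H}$ and within $1/n$ of $f(\xi_n)$ in $\ol{G}$. Then $h_n \to \xi$ in $\ol{H}$, so $h_n \to f(\xi)$ in $\ol{G}$, and so $f(\xi_n) \to f(\xi)$.
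\end{proof}

For the rest of this section, $G$, $A$, $K$ and $H$ are as in Theorem~\ref{step}. Let $X$ be the Cayley graph of $G$ with respect to $x$ and a finite generating set of $A$. Put $C_{\pm} = \langle c_{\pm} \rangle$, and choose $\kappa$ so that both are $\kappa$-quasiconvex in $X$.

Let $T$ be the Bass--Serre tree \cite{Serre}. Its vertices are the cosets $gA$, and $gA$ is adjacent to $g x^{\pm 1} A$ for each $g \in G$. The map $g \mapsto gA$ projects paths in $X$ to paths in $T$. By Britton's Lemma, for $a \in A$ and signs $\eps, \eta$,
\begin{equation} \label{britton}
x^{-\eps} a x^{\eta} \in A \quad \Longleftrightarrow \quad \eta = \eps \ \text{ and } \ a \in C_{\eps}.
\end{equation}
Consequently,
\begin{equation} \label{wall}
\text{every edge of $X$ between $gA$ and $g x^{\eps} A$ has its $gA$-end in $g C_{\eps}$.}
\end{equation}

The next lemma is a case of \cite[Proposition~1.2]{BowCut}.

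\begin{lemma} \label{vertex group}
The subgroup $A$ is quasiconvex in $G$, and hence hyperbolic.
\end{lemma}

\begin{proof}
Consider an excursion of a geodesic away from $A$, that is, a subpath of length at least two whose only vertices in $A$ are its endpoints. Since $T$ is a tree, its projection leaves the vertex $A$ and returns along the same edge. By \eqref{wall}, both endpoints lie in one coset $aC_{\eps} \subseteq A$. So the excursion stays within $\kappa$ of $A$.
\end{proof}

Fix a free basis $B$ of $K$. From now on, \emph{words} are words on $B \cup \{x\}$ and their inverses.

\begin{lemma} \label{separation}
The group $H$ is free on $B \cup \{x\}$, and $H \cap A = K$. If a reduced word $h$ has a prefix $g x^{\eps}$, then every path in $X$ from $e$ to $h$ meets $g C_{\eps}$.
\end{lemma}

\begin{proof}
Write a reduced word as $h = u_0 x^{\eps_1} u_1 \cdots x^{\eps_m} u_m$ with $u_i \in K$. It traces a path of length $m$ in $T$ from $A$ to $hA$. This path backtracks only if $x^{\eps_i} u_i x^{\eps_{i+1}} \in A$ for some $i$. By \eqref{britton}, that would force $\eps_{i+1} = -\eps_i$ and $u_i \in K \cap C_{\eps_{i+1}} = 1$, which is impossible in a reduced word. So the path is a geodesic in $T$.

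In particular $h \notin A$ when $m > 0$, which gives the first two claims. Moreover, every path in $T$ from $A$ to $hA$ crosses the edge between $gA$ and $g x^{\eps} A$. The last claim now follows from \eqref{wall}.
\end{proof}

Here is the key step. It says that cutting a word just before a late $x^{\pm 1}$ hardly moves it in $\ol{G}$.

\begin{lemma} \label{cut}
Let $g_n$ and $h_n$ be reduced words, with the length of $g_n$ tending to infinity. Suppose that for each $n$, either $h_n = g_n$ or $h_n$ has a prefix $g_n x^{\pm 1}$. Then $g_n \sim h_n$.
\end{lemma}

\begin{proof}
A geodesic in $X$ from $e$ to $h_n$ contains a point $z_n$ of a coset $g_n C_{\eps_n}$. This is trivial if $h_n = g_n$, and is Lemma~\ref{separation} otherwise. Put $R_n = d(e, g_n C_{\eps_n})$. A geodesic $[g_n, z_n]$ stays within $\kappa$ of this coset. Using \eqref{geodesic}, we get
\[ (g_n \cdot z_n) \ \geq \ R_n - \kappa - \delta \qquad \text{and} \qquad (z_n \cdot h_n) \ = \ d(e, z_n) \ \geq \ R_n. \]
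So it is enough to show that $R_n \to \infty$. Only finitely many left cosets of $C_+$ or $C_-$ meet a given ball in $X$. Each contains at most one element of $H$, because $H \cap C_{\pm} = K \cap C_{\pm} = 1$. For large $n$, the word $g_n$ is longer than all of these finitely many elements, so $g_n C_{\eps_n}$ misses the ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
By Lemmas~\ref{vertex group} and \ref{separation}, only the last assertion remains. Assume $K \leq A$ has a Cannon--Thurston map. As $A$ is quasiconvex, composing with $\ol{A} \to \ol{G}$ gives one for $K \leq G$.

Let $(h_n)$ and $(h'_n)$ be sequences in $H$ that converge to the same infinite reduced word $\xi$. By Lemma~\ref{criterion}, we must show that $h_n \sim h'_n$. We may discard finitely many $n$.

\emph{Case 1: $\xi$ contains infinitely many letters $x^{\pm 1}$.} Let $g_n x^{\eps_n}$ be the longest common prefix of $h_n$ and $h'_n$ that ends in $x^{\pm 1}$. Its length tends to infinity, so Lemma~\ref{cut} gives $h_n \sim g_n \sim h'_n$.

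\emph{Case 2: $\xi = p \zeta$ for a finite prefix $p$ and some $\zeta \in \partial K$.} Let $u_n$ and $u'_n$ be the longest words in $K$ such that $pu_n$ is a prefix of $h_n$ and $pu'_n$ is a prefix of $h'_n$. Both $u_n$ and $u'_n$ converge to $\zeta$ in $\ol{K}$. Hence $u_n \sim u'_n$, by Lemma~\ref{criterion} for $K \leq G$. By maximality, the next letter after $pu_n$ in $h_n$, if there is one, is $x^{\pm 1}$. The same holds for $pu'_n$ in $h'_n$. So Lemma~\ref{cut} gives the outer two relations in
\[ h_n \ \sim \ p u_n \ \sim \ p u'_n \ \sim \ h'_n. \qedhere \]
\end{proof}

\section{Cannon--Thurston maps for hyperbolic hydra} \label{hydra}

Fix an automorphism $\theta$ of a free group $F(b_1, \ldots, b_l)$ and two elements $U, V$ of that group. For $k \geq 1$, extend $\theta$ to an automorphism of $F(a_0, \ldots, a_k, b_1, \ldots, b_l)$ by
\[ \theta(a_0) = U a_1 V, \qquad \theta(a_1) = a_0, \qquad \theta(a_i) = a_i a_{i-1} \quad (2 \leq i \leq k). \]
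Define
\begin{align*}
\Gamma_k \ & = \ F(a_0, \ldots, a_k, b_1, \ldots, b_l) \rtimes_{\theta} \langle t \rangle, \\
\Lambda_k \ & = \ \langle a_0 t, \ldots, a_k t, b_1, \ldots, b_l \rangle \ \leq \ \Gamma_k,
\end{align*}
where $t^{-1} w t = \theta(w)$ for $w$ in the free group. For each $k$, data making $\Gamma_k$ hyperbolic are given in \cite{BDR}. We keep one arbitrary choice of data throughout, so $\Gamma_1 \leq \Gamma_2 \leq \cdots$ and $\Lambda_1 \leq \Lambda_2 \leq \cdots$.

Put $x_i = a_i t$ and $s = t^{-1}$, so that $\Lambda_k = \langle x_0, \ldots, x_k, b_1, \ldots, b_l \rangle$. On substituting $a_i = x_i s$, the defining relations of $\Gamma_k$ become
\begin{gather}
s b_j s^{-1} = \theta(b_j), \qquad s x_0 s^{-1} = U x_1 \theta(V), \qquad s x_1 s^{-1} = x_0, \label{base relations} \\
x_i^{-1} s x_i \ = \ s x_{i-1} s \qquad (2 \leq i \leq k). \label{HNN relations}
\end{gather}
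The right-hand sides in \eqref{base relations} form a basis of the free group on $x_0, x_1, b_1, \ldots, b_l$. So $\Lambda_1$ is free on these generators, and
\begin{equation} \label{base}
\Gamma_1 \ = \ \Lambda_1 \rtimes \langle s \rangle.
\end{equation}
For $k \geq 2$, the elements $s$ and $s x_{k-1} s = t^{-1} a_{k-1}$ have infinite order in $\Gamma_{k-1}$, as both project to $t^{-1}$ in the quotient $\langle t \rangle$. So \eqref{HNN relations} exhibits $\Gamma_k$ as an HNN extension:
\begin{equation} \label{splitting}
\Gamma_k \ = \ \langle \, \Gamma_{k-1}, x_k \mid x_k^{-1} s x_k = s x_{k-1} s \, \rangle, \qquad \Lambda_k \ = \ \langle \Lambda_{k-1}, x_k \rangle.
\end{equation}

To apply Theorem~\ref{step}, we need the subgroup to meet both edge groups trivially. The next lemma reduces the second condition to the first. Its proof is an algebraic version of the fact from \cite{DR} that Hercules defeats every hydra.

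\begin{lemma} \label{positive}
Let $k \geq 1$. If $\Lambda_k \cap \langle s \rangle = 1$, then $\Lambda_k \cap \langle s x_k s \rangle = 1$.
\end{lemma}

\begin{proof}
Let $P = \{ \lambda s^n \mid \lambda \in \Lambda_k, \ n \geq 1 \}$. Then $s \in P$ and $Ps \subseteq P$, and by hypothesis $P$ is disjoint from $\Lambda_k$. We claim that $P x_i \subseteq P$ for $1 \leq i \leq k$. For $i = 1$, this holds because $s$ normalizes $\Lambda_1$. For $i \geq 2$, relation \eqref{HNN relations} gives
\[ \lambda s^n x_i \ = \ \lambda x_i \, (s x_{i-1} s)^n. \]
The right-hand side is $\lambda x_i s \in P$ followed by a positive word on $s$ and $x_{i-1}$, so it lies in $P$ by induction on $i$. This proves the claim. It follows that $(s x_k s)^m \in P$, and hence $(s x_k s)^m \notin \Lambda_k$, for all $m \geq 1$.
\end{proof}

The base case of our induction rests on the following result.

\begin{thm}[Mitra \cite{Mitra}] \label{normal}
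A non-elementary hyperbolic normal subgroup of a hyperbolic group has a Cannon--Thurston map.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $k$ that if $\Gamma_k$ is hyperbolic, then $\Lambda_k$ is free of finite rank, $\Lambda_k \cap \langle s \rangle = 1$, and $\Lambda_k \leq \Gamma_k$ has a Cannon--Thurston map.

For $k = 1$, the group $\Lambda_1$ is free of rank $l + 2$, and the other two claims follow from \eqref{base} and Theorem~\ref{normal}.

Let $k \geq 2$ and suppose $\Gamma_k$ is hyperbolic. By \eqref{splitting} and Lemma~\ref{vertex group}, whose proof does not involve $K$, the group $\Gamma_{k-1}$ is hyperbolic. So the induction hypothesis applies to $\Lambda_{k-1} \leq \Gamma_{k-1}$. In particular $\Lambda_{k-1}$ meets $\langle s \rangle$ trivially, and by Lemma~\ref{positive} it also meets $\langle s x_{k-1} s \rangle$ trivially.

Now apply Theorem~\ref{step} to \eqref{splitting}, with $A = \Gamma_{k-1}$, $K = \Lambda_{k-1}$ and $x = x_k$. It shows that $\Lambda_k = \Lambda_{k-1} * \langle x_k \rangle$ is free of finite rank and has a Cannon--Thurston map in $\Gamma_k$. It also gives $\Lambda_k \cap \Gamma_{k-1} = \Lambda_{k-1}$, so $\Lambda_k \cap \langle s \rangle = \Lambda_{k-1} \cap \langle s \rangle = 1$. This completes the induction.
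\end{proof}

\end{document}
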